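\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{observation}{Observation}
\DeclareMathOperator{\opt}{OPT}
\newcommand{\eps}{\varepsilon}

\title{Shorter Proofs for Fair $k$-Center in Massive Data Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chiplunkar, Kale, and Natarajan Ramamoorthy showed that fair $k$-center has a one-round distributed $(17+\eps)$-approximation. They also showed that processors which forward a small fraction of their points cannot beat the factor $4$, even for ordinary $k$-center. We give simpler, self-contained proofs of both results, with stronger parameters. (a) The lower bound follows from a star with one missing edge and a single count, with no amplification step. (b) The upper bound follows from one greedy traversal per group and one matching, and the ratio drops to $7+\eps$ within the same communication and time bounds. The matching lemma also yields their two-pass streaming theorem.
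\end{abstract}

\section{Introduction}

A summary of a large data set should be close to every data point, and no demographic group should take more than its share of it. Fair $k$-center~\cite{KAM19} captures these two demands. We are given $n$ points of a metric space, divided into $m$ groups, and may choose up to $k_j$ centers from group $j$, where $\sum_j k_j=k$. The aim is to minimize the largest distance from a point to its nearest center. The case $m=1$ is ordinary $k$-center.

Chiplunkar, Kale, and Natarajan Ramamoorthy~\cite{CKR20} studied inputs that are spread over several processors, each of which sends one message to a coordinator. They obtained a $(17+\eps)$-approximation with $km$ points per message, as well as a two-pass streaming $(3+\eps)$-approximation. Their main lower-bound theorem says that if the messages hold only a small constant fraction of the points, and the centers must be among them, then the probability of beating the factor $4$ is exponentially small in $k$. Hence the ratio $4$ of Malkomes et al.~\cite{MKC15} for $k$-center is optimal in this model.

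The lower bound has the longest proof in~\cite{CKR20}, and it is where we simplify the most. That proof uses a metric with seven special points, specified by a $10\times10$ table. It relabels the points at random, assigns the inputs to processors at random, derives a failure probability of $1/84$ by conditioning, and then amplifies this probability in a separate lemma. Our metric has two special points per block, a hub and an outlier, and these points themselves form an optimal solution. We count directly the inputs on which an algorithm succeeds. The count treats all blocks at once, so it needs no independence between the algorithm's choices in different blocks, and it allows points and centers to be spread unevenly over them. With nine processors, as in~\cite{CKR20}, we get an exponentially small success probability whenever the fraction of points sent is a constant below $1/72$. The earlier threshold was $1/486$.

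We also shorten the distributed upper bound. In~\cite{CKR20}, each processor computes pivots and then representatives around them. The analysis moves the optimal solution into the set of representatives, and the coordinator separates its own pivots widely enough to make their neighborhoods disjoint. We need none of these three steps. It suffices to summarize each group separately and to assign each of the coordinator's pivots to the group of its optimal center. The two-pass theorem is a special case of the same lemma. There our argument is essentially that of~\cite{CKR20}, and we include it for completeness.

\subsection*{Related work}

From the lower bound of~\cite{CKR20} we keep three ideas: hiding special points among equidistant ones, leaving the coordinator unsure which processor holds a far point, and taking many distant copies. Their metric also uses a star, whose center is only an auxiliary vertex. Ours is an input point. We know of no other proof of their lower bound.

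The ingredients of the algorithms are known. The farthest-point traversal is due to Gonzalez~\cite{Gon85} and was run on each processor in~\cite{MKC15}. Well-separated pivots go back to Hochbaum and Shmoys~\cite{HS85}. Turning pivots into feasible centers by matroid intersection or matching appears in~\cite{CLLW16,Kal19,CKR20,JNN20}. Closest to our distributed algorithm are two streaming papers. Guo et al.~\cite{GLJC25} keep a separate net for each group and obtain a one-pass $(5+\eps)$-approximation, improving the $7+\eps$ of~\cite{LGJ24}. Lin et al.~\cite{LJGC26} match pivots to such nets by a flow, in Euclidean space. We apply this scheme to the union of the processors' summaries.

We claim no record for the approximation ratio. Wu et al.~\cite{WFH24} obtain $4+\eps$ in the massively parallel computation model, and Gan et al.~\cite{GGYZ23} obtain $3+\eps$ with messages of size exponential in the doubling dimension.

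\section{Preliminaries}

Write $[m]=\{1,\dots,m\}$. The input consists of a metric space $(X,d)$ on $n$ points, a group assignment $g:X\to[m]$, and capacities $k_1,\dots,k_m$ with sum $k$. A set $S\subseteq X$ is \emph{feasible} if it has at most $k_j$ points of each group $j$. Its \emph{cost} is $\max_{x\in X}\min_{s\in S}d(x,s)$. We assume that a nonempty feasible set exists. Fix one of minimum cost, call it $S^*$, and call its cost $\opt$. For $x\in X$, let $x^*$ be a point of $S^*$ nearest to $x$. The triangle inequality gives the following.

\begin{observation}\label{obs:sep}
If $d(p,q)>2\opt$, then $p^*\ne q^*$. In particular, a set whose pairwise distances exceed $2\opt$ has at most $k$ points.
\end{observation}

We use the distributed model of~\cite{CKR20}. The set $X$ is divided equally among $\ell$ processors, and each processor sees only the distances and groups of its own points. Each sends a subset of its points to the coordinator. The coordinator sees who sent each point, its group, and all distances between received points. It outputs at most $k$ of these points. Our lower bound remains valid if the messages also carry arbitrary extra bits and all parties share randomness.

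As in~\cite{CKR20}, the algorithms are given an estimate $\tau\ge\opt$. Section~\ref{sec:guess} removes this assumption for the distributed algorithm.

\section{Algorithms}

We begin with two procedures.

\medskip\noindent
\textbf{\texttt{Greedy}}$(T)$ picks $\min(k,|T|)$ points of a set $T\subseteq X$. The first is arbitrary, and each later one is a point of $T$ farthest from those already picked. This takes time $O(k|T|)$.

\begin{lemma}[\cite{Gon85,MKC15}]\label{lem:greedy}
Every point of $T$ is within distance $2\opt$ of a picked point.
\end{lemma}

\begin{proof}
Suppose $x\in T$ is not. Then $k$ points were picked, and each was at least as far from the set of earlier picks as $x$ was. Together with $x$, they form $k+1$ points at pairwise distances above $2\opt$, contradicting Observation~\ref{obs:sep}.
\end{proof}

\noindent
\textbf{\texttt{Select}}$(L,\tau,r)$ takes a set $L\subseteq X$ and proceeds as follows.
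\begin{enumerate}
\item Scan $L$, making a point a \emph{pivot} if it is more than $2\tau$ away from all earlier pivots. Fail if more than $k$ pivots arise.
\item Scan $L$ again. For each pivot $q$ and group $j$, store one point $s(q,j)\in L$ of group $j$ within distance $r$ of $q$, if there is one. Take $s(q,g(q))=q$.
\item Assign to each pivot $q$ a group $f(q)$ for which $s(q,f(q))$ exists, using each group $j$ at most $k_j$ times. Fail if this is impossible. Otherwise output the points $s(q,f(q))$.
\end{enumerate}
Step 3 is a bipartite matching problem with capacities on the groups. Its flow network has $O(km)$ edges and needs at most $k$ augmentations. So the procedure stores at most $km$ points and takes time $O(k|L|+mk^2)$. Two pivots may end up with the same center, which does no harm.

\begin{lemma}\label{lem:select}
Any output of \texttt{Select}$(L,\tau,r)$ is feasible and has a point within distance $2\tau+r$ of each point of $L$. The procedure does not fail if $\tau\ge\opt$ and each point of $S^*$ is within distance $r-\tau$ of a point of $L$ from its own group.
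\end{lemma}

\begin{proof}
Step 3 enforces feasibility. Each point of $L$ is within $2\tau$ of a pivot, and each pivot is within $r$ of an output point. This proves the first claim.

For the second, Observation~\ref{obs:sep} shows that $q\mapsto q^*$ is injective on the pivots. So there are at most $k$ pivots, and $f(q)=g(q^*)$ uses group $j$ at most $k_j$ times. The point $s(q,f(q))$ exists because $d(q,q^*)\le\tau$ and $L$ has a point of group $g(q^*)$ within $r-\tau$ of $q^*$.
\end{proof}

\subsection{A Two-Pass Algorithm}

Run \texttt{Select}$(X,\tau,\tau)$ on the input stream. This is the two-pass algorithm of~\cite{CKR20}. Since $S^*\subseteq X$, Lemma~\ref{lem:select} gives their guarantee at once.

\begin{theorem}
Given $\tau\ge\opt$, the two-pass algorithm outputs a feasible set of cost at most $3\tau$. It stores at most $km$ points and takes time $O(kn+mk^2)$.
\end{theorem}

\subsection{A Distributed Algorithm}

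Each processor runs \texttt{Greedy} separately on its points of each group and sends all the picked points. The coordinator runs \texttt{Select}$(L,\tau,3\tau)$ on the set $L$ of received points.

\begin{theorem}\label{thm:dist}
Given $\tau\ge\opt$, the coordinator outputs a feasible set of cost at most $2\opt+5\tau\le7\tau$. Each processor sends at most $km$ points, and the running time is $O(kn/\ell+mk^2\ell)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:greedy}, every point of $X$ is within $2\opt\le2\tau$ of a point of $L$ from its own group. By Lemma~\ref{lem:select}, the coordinator therefore outputs a feasible set within $5\tau$ of every point of $L$, and hence within $2\opt+5\tau$ of every point of $X$.

A processor sends at most $k$ points per group. Its calls to \texttt{Greedy} are on disjoint sets, so together they take time $O(kn/\ell)$. The coordinator takes time $O(mk^2\ell)$ because $|L|\le km\ell$.
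\end{proof}

For $\tau\le(1+\eps)\opt$, the ratio is $7(1+\eps)$. For $n\ge mk$, taking $\ell=\Theta(\sqrt{n/(mk)})$ gives time $O(m^{1/2}k^{3/2}n^{1/2})$, as in~\cite{CKR20}.

\subsection{Handling the Guesses}\label{sec:guess}

The messages do not depend on $\tau$, and any run that does not fail has cost at most $2\opt+5\tau$, even if $\tau<\opt$. So the coordinator can search for $\tau$ alone. As in~\cite{CKR20}, it can start from a positive lower bound on $\opt$ and multiply by $1+\eps$ until a run succeeds. This happens at some $\tau\le(1+\eps)\opt$.

With more work at the coordinator, no lower bound and no $\eps$ are needed. A run depends on $\tau$ only through the tests $v\le\tau$ for $v$ in
\[
V=\{d(p,q)/2,\ d(p,q)/3 : p,q\in L\}.
\]
Since $0\in V$, there is a largest $\tau_0\in V$ with $\tau_0\le\opt$. The runs for $\tau_0$ and $\opt$ coincide, so every value in $V$ from $\tau_0$ upward succeeds. Binary search in the sorted set $V$ finds a successful value that is first in $V$ or has a failing predecessor. This value is at most $\tau_0$, so the result is a $7$-approximation.

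\section{Distributed $k$-Center Lower Bound}

From now on $m=1$. The idea is already visible for $k=2$. One processor holds a \emph{hub}, which is at distance $1$ from every other point except one \emph{outlier}. The hub and the outlier form a solution of cost $1$. The outlier is held by one of eight other processors. A solution of cost below $4$ must contain the hub or a point of the outlier's processor. However, every processor sees only equidistant points, so it is unlikely to send a special point. If neither special point is sent, the coordinator has two guesses among eight processors.

For larger $k$ we take $k/2$ copies. Guessing the right processor in all of them means naming one of $8^{k/2}$ possibilities, whereas a set of $k$ centers has only $4^{k/2}$ subsets.

\subsection{The Formal Proof}

\paragraph{The inputs.}
Fix integers $\alpha,N\ge1$, and let $k=2\alpha$ and $n=9\alpha N$. The point set consists of $\alpha$ \emph{blocks}. Each block has nine \emph{rows} of $N$ points, numbered $0,\dots,8$. Processor $i$ holds row $i$ of every block.

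A \emph{placement} chooses in each block $t$ a pair $(x_t,z_t)$: a hub $x_t$ in row $0$ and an outlier $z_t$ outside row $0$. There are $(8N^2)^\alpha$ placements. Points other than hubs and outliers are \emph{ordinary}.

\paragraph{The metric space.}
Given a placement, put the following edges in each block.
\begin{itemize}
\item Row $0$ is a clique with edges of length $1$.
\item Every other row is a clique with edges of length $2$.
\item The hub has an edge of length $1$ to every other point of the block except the outlier.
\end{itemize}
Let $d$ be the minimum of $4$ and the shortest-path distance. This is a metric. Points in different blocks are at distance $4$, and the distances within block $t$ depend only on $(x_t,z_t)$. The $k$ hubs and outliers form a solution of cost $1$. As $n>k$ and all nonzero distances are at least $1$, we have $\opt=1$.

\begin{observation}\label{obs:metric}
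The following hold in each block $t$.
\begin{enumerate}
\item[(a)] Two points of the same row are at distance $1$ if it is row $0$, and at distance $2$ otherwise.
\item[(b)] Two ordinary points of different rows are at distance $2$.
\item[(c)] The only points at distance less than $4$ from $z_t$ are $x_t$ and the points in the row of $z_t$.
\end{enumerate}
\end{observation}

\begin{proof}
Distinct points are at distance $1$ if an edge of length $1$ joins them, and at distance at least $2$ otherwise. The clique edges now give (a), and the path through the hub gives (b). A path from $z_t$ starts with an edge of length $2$ inside its row and can leave that row only by an edge to $x_t$. So it has length at least $3$ on reaching $x_t$, and at least $4$ beyond. This gives (c).
\end{proof}

Say that an algorithm \emph{succeeds} on a placement if its output has cost less than $4$.

\begin{lemma}\label{lem:count}
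A deterministic algorithm that sends at most $\gamma n$ points in total succeeds on at most a $(1/2+36\gamma)^{\alpha}$ fraction of the placements.
\end{lemma}

\begin{proof}
By Observation~\ref{obs:metric}(a), a processor sees the same distances under every placement, so it always sends the same message. Let $R$ be the fixed set of points sent, and let $r_t$ be the number of them in block $t$. Call block $t$ \emph{exposed} under a placement if $x_t\in R$ or $z_t\in R$. A point belongs to at most $8N$ possible pairs, so at most $8Nr_t$ pairs expose block $t$.

We specify a successful placement in three steps.
\begin{enumerate}
\item Give the set $E$ of exposed blocks and the pair in each of them. In the other blocks all points of $R$ are ordinary. So by Observation~\ref{obs:metric}(a,b), this determines all distances within $R$, and hence the coordinator's output $S\subseteq R$.
\item For each $t\notin E$ we have $x_t\notin S$, so by Observation~\ref{obs:metric}(c), success forces $S$ to meet the row of $z_t$. Give a subset of $S$ consisting of one point from each of these rows. There are at most $2^k$ choices, and the subset determines the row of $z_t$ for every $t\notin E$.
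\item For each $t\notin E$, give the positions of $x_t$ and $z_t$ within their rows. There are at most $N^2$ choices per block.
\end{enumerate}
The number of successful placements is therefore at most
\[
\sum_{E\subseteq[\alpha]}\Bigl(\prod_{t\in E}8Nr_t\Bigr)\cdot 2^k\cdot (N^2)^{\alpha-|E|}
=4^\alpha\prod_{t=1}^{\alpha}\bigl(N^2+8Nr_t\bigr).
\]
Divide by $(8N^2)^\alpha$. By the AM--GM inequality and $\sum_t r_t\le\gamma n=9\gamma\alpha N$, the successful fraction is at most
\[
\prod_{t=1}^{\alpha}\Bigl(\frac12+\frac{4r_t}{N}\Bigr)\le\Bigl(\frac12+36\gamma\Bigr)^{\alpha}.\qedhere
\]
\end{proof}

Averaging over the random bits, which is the easy direction of Yao's principle, now gives the lower-bound theorem of~\cite{CKR20} with explicit constants.

\begin{theorem}\label{thm:lb}
Let $c=1/1296$, let $0<\eps<1$, and let $k=2\lceil\log_{4/3}(1/\eps)\rceil$. Let $n$ be any positive multiple of $9k/2$. Consider a randomized distributed algorithm for $k$-center with nine processors, in which each processor sends at most $cn$ points and the coordinator chooses its centers among them. Then there is an $n$-point instance on which the output has cost at least $4\opt$ with probability at least $1-\eps$.
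\end{theorem}

\begin{proof}
Take $\alpha=k/2$, $N=n/(9\alpha)$, and $\gamma=9c=1/144$. For each setting of the random bits, Lemma~\ref{lem:count} bounds the fraction of successful placements by $(3/4)^\alpha\le\eps$. So the success probability, averaged over the placements, is at most $\eps$. Hence it is at most $\eps$ for some placement.
\end{proof}

\section{Research Directions}

Theorem~\ref{thm:lb} uses only one group, and for one group the factor $4$ is tight. It would be interesting to know whether the same count, applied to an instance with several groups, gives the exact one-round ratio for fair $k$-center.

\end{document}
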